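\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\ORS}{\mathsf{ORS}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Add}{\textsc{Add}}

\title{A Simpler Algorithm for Fully Dynamic Matching via\\ Ordered Ruzsa--Szemer\'edi Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Khanna, and Kiss [SODA'25], building on Behnezhad and Ghafari [FOCS'24], showed how to maintain a $(1-\eps)$-approximate maximum matching of a fully dynamic graph, for any fixed $\eps>0$, in amortized update time
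\[
 n^{o(1)}\cdot \ORS(n).
\]
Here $\ORS(n)$ is the length of the longest sequence of linear-size matchings on $n$ vertices in which the vertex set of each matching spans no edge of a later one. Their proof combines a sampling algorithm, a lemma that rounds nearly induced matchings to induced ones, a recursive family of dynamic algorithms, and a framework for boosting approximation ratios.

\paragraph{Our Result:} We prove the same theorem, with slightly better parameters, using none of these four components. We store the edges in lists of increasing capacity, and whenever a long list has to be scanned, we move a maximal bounded-degree subgraph from it to the shortest list. The analysis applies the definition of $\ORS$ twice, once forward and once backward in time.
\end{abstract}

\section{Introduction}

In the fully dynamic matching problem, an adversary inserts and deletes edges of an $n$-vertex graph, and an algorithm has to keep the edges of a $(1-\eps)$-approximate maximum matching at all times. Behnezhad and Ghafari~\cite{BG24} tied the update time of this problem to the following relaxation of Ruzsa--Szemer\'edi graphs~\cite{RS78}.

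\begin{definition}[\cite{BG24}]\label{def:ors}
Matchings $P_1,\dots,P_t$ form an \textbf{ORS sequence} if, for all $a<b$, no edge of $P_b$ has both endpoints in $V(P_a)$. For real $r>0$, let $\ORS(n,r)$ be the maximum length of an ORS sequence on $n$ vertices whose matchings have at least $r$ edges each.
\end{definition}

Equivalently, the matchings are edge-disjoint and each $P_a$ is induced in $P_a\cup\dots\cup P_t$; this union is called an \emph{ordered Ruzsa--Szemer\'edi graph}. For small fixed $\delta$, the value $\ORS(n,\delta n)$ is at least $n^{\Omega(1/\log\log n)}$~\cite{FLN02} and is $o(n)$~\cite{BG24}.

The update time in~\cite{BG24} is roughly $\sqrt{n^{1+\eps}\cdot\ORS(n,\Theta_\eps(n))}$. Assadi, Khanna, and Kiss~\cite{AKK25} improved it. Their main theorem gives, for fixed $\eps$ and $k$, the update time
\begin{equation}\label{eq:akk}
 O\Big(n^{1/(k+1)}\cdot \ORS\big(n,\;15^{-k}\cdot f(20^{-k},\Theta(\eps^2))\cdot n\big)^{1-1/(k+1)}\cdot n^{15/20^k}\Big),
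\end{equation}
where $f(\gamma,\eps)=(\gamma\eps)^{O(1/(\gamma\eps))}$ for general graphs and $f(\gamma,\eps)=\poly(\eps)$ for bipartite graphs. As $k$ grows, this becomes $n^{o(1)}\cdot\ORS(n,\Theta_\eps(n))$.

Since then, Pratt~\cite{Pra26} has shown that ordered and ordinary Ruzsa--Szemer\'edi graphs have roughly the same density. Mitrovi\'c and Sheu~\cite{MS25} made the dependence on $\eps$ in~\eqref{eq:akk} polynomial for general graphs by improving the boosting step, and~\cite{BC26,Che26} gave efficient reductions from weighted matching in general graphs to unweighted bipartite matching. As far as we know, none of the later work replaces the recursive algorithm at the center of~\cite{AKK25}.

\subsection{Our Contribution}

We give a short proof of the following result, stated formally as Theorem~\ref{thm:main}.

\begin{mdframed}
\begin{result}\label{res:main}
For any fixed $\eps>0$ and any integer $k\ge1$, a $(1-\eps)$-approximate maximum matching of a fully dynamic graph can be maintained in amortized update time
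\[
 n^{1/k}\cdot\ORS\big(n,\Theta_\eps(n/k)\big)^{1-1/k}\cdot\poly(k\log n).
\]
This holds with high probability against an adaptive adversary, and the algorithm is not given the value of $\ORS$.
\end{result}
\end{mdframed}

With $k+1$ in place of $k$, this implies~\eqref{eq:akk}. The factor $n^{15/20^k}$ becomes polylogarithmic, and the size of the matchings decays as $1/k$ instead of exponentially. For general graphs our dependence on $\eps$ is exponential, as in~\cite{AKK25}; we do not try to match~\cite{MS25} in this respect.

Apart from the Hopcroft--Karp algorithm, the proof uses two earlier results: a sublinear-time estimator of matching size, and a reduction from multiplicative to additive error. Both are also black boxes in~\cite{AKK25}, and neither involves ORS graphs.

\subsection{The Algorithm at a High Level}

\paragraph{The approach of~\cite{BG24,AKK25}.}
These papers use the boosting framework of~\cite{McG05} to reduce the problem to finding constant-factor matchings in induced subgraphs. When a query has to search the old edges, the matching found is moved to a small side graph. Removing one matching is little progress if the queried subgraph is dense. They therefore need a sampling algorithm that runs faster on dense subgraphs, and a rounding lemma that charges its running time to ORS graphs. In~\cite{AKK25}, the side graph and the newly inserted edges are then handled by two recursive copies of the algorithm.

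\paragraph{Our approach.}
We keep the edges in lists $E_0,\dots,E_k$ of geometrically increasing capacity. We solve the matching problem on $E_0$ alone, and test whether the resulting vertex cover misses a large matching of the whole graph. If it does, we scan the lists in order until we find such a matching, say in $E_i$, on a vertex set $U$ that spans no edge of the earlier lists. We move a maximal subgraph $Q\subseteq E_i[U]$ of degree at most $b$ to $E_0$ and try again. There are two cases.
\begin{itemize}
\item If $Q$ is small, few vertices reach degree $b$, and we have removed from $E_i$ \emph{all} edges among the other vertices of $U$. Matchings found later in $E_i$ have no edge there. This gives an ORS sequence in chronological order.
\item If $Q$ is large, then either the adversary spends many deletions on it, or a large matching of $Q$ stays in the earlier lists. Later sets $U$ span no edge of this matching. This gives an ORS sequence in \emph{reverse} chronological order.
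\end{itemize}
So $E_i$ is scanned in this way only rarely. The same count bounds the number of retries, which is why no boosting framework is needed for bipartite graphs. General graphs reduce to bipartite ones by a random bipartition.

The first case is an exact form of the charging argument of~\cite{BG24}, who also introduced the size estimator in this context. Using many scales is the idea of~\cite{AKK25}; we organize them by the logarithmic method of Bentley and Saxe~\cite{BS80}. Growing a subgraph by edges that violate its vertex cover is a familiar technique (see, e.g.,~\cite{Ass24}), as is the robustness of bounded-degree subgraphs to deletions (see, e.g.,~\cite{BHI15,Kis22}). The link between matching sparsifiers and Ruzsa--Szemer\'edi graphs goes back to~\cite{GKK12}. What is new here, to our knowledge, is the two-directional count of Claim~\ref{clm:epoch} and its use in place of sampling, rounding, and boosting.

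\section{Preliminaries}

\subsection{Notation and Data Structures}

We write $\mu(G)$ for the maximum matching size of $G$, and $F[U]$ for the edges of $F$ with both endpoints in $U$. The input graph has $n\ge4$ vertices, and auxiliary graphs have $N$ vertices, where $2\le N\le 2n$. ``With high probability'' always means with probability $1-1/\poly(n)$. The notation $\Ot(\cdot)$ hides factors polynomial in $\log n$ and in the parameters $k$ and $1/\delta$. Dynamic graphs start empty. Until the end of the proof of Theorem~\ref{thm:main}, the number of operations is $\poly(n)$.

Edge sets are stored as linked lists, and a balanced search tree records the position of each edge. Inserting, deleting, moving, or looking up an edge takes $O(\log n)$ time. In particular, we have adjacency matrix access to every induced subgraph.

\subsection{Tools from Earlier Work}

\begin{fact}[\cite{HK73}]\label{fact:hk}
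Given a bipartite graph with $N$ vertices and $m$ edges and $\beta\in(0,1)$, one can find in $O((N+m)/\beta)$ time a matching $M$ and a vertex cover $C$ with $|C|\le|M|+\beta N$.
\end{fact}
\begin{proof}
After $\ell=\lceil1/\beta\rceil$ linear-time phases of Hopcroft--Karp, the matching $M$ has no augmenting path with fewer than $2\ell$ edges. Let $X$ be one side and $X_0$ its free vertices. For $j=1,\dots,\ell$, let $Y_j$ be the neighbors of $X_{j-1}$ outside $Y_1\cup\dots\cup Y_{j-1}$. They are all matched; let $X_j$ be their mates. Some $j$ has $|Y_j|\le N/\ell$. Then $\big(X\setminus(X_0\cup\dots\cup X_{j-1})\big)\cup Y_1\cup\dots\cup Y_j$ is a vertex cover of size $|M|+|Y_j|$.
\end{proof}

\begin{proposition}[Size estimation~\cite{Beh21}]\label{prop:estimate}
Given adjacency matrix access to an $N$-vertex graph $H$ and $\beta\in(0,1)$, one can compute in $N\cdot\poly(\log(n)/\beta)$ time a number $\tmu$ that, with high probability, satisfies
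$\mu(H)/2-\beta N\le\tmu\le\mu(H)$.
\end{proposition}

The error probability in~\cite{Beh21} is $1/\poly(N)$; the median of $O(\log n)$ runs reduces it to $1/\poly(n)$.

\begin{proposition}[Vertex sparsification~{\cite[Section 4]{Kis22}}, building on~\cite{AKL16}]\label{prop:sparsify}
There is an absolute constant $c\in(0,1)$ with the following property. Suppose that, for every $N\le n$, one can maintain a matching of size at least $\mu(G)-c\eps^2N$ in an $N$-vertex fully dynamic graph $G$ in amortized update time at most $T$. Then one can maintain a $(1-\eps)$-approximate maximum matching of an $n$-vertex fully dynamic graph in amortized update time $T\cdot\poly(\log(n)/\eps)$. Both guarantees are with high probability against an adaptive adversary.
\end{proposition}

This reduction runs the given algorithm on graphs obtained by contracting the classes of random vertex partitions. If the input is bipartite with given sides, splitting each class by side keeps these graphs bipartite and affects only $c$.

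\subsection{Changing the Number of Vertices in ORS Graphs}

Clearly $\ORS(N,r)$ is non-increasing in $r$, and $\ORS(N,r)\le N^2/(2r)$ by edge-disjointness. The next observation lets us state all bounds in terms of $n$.

\begin{lemma}\label{lem:scale}
For $N\le2n$ and $\rho>0$, we have $\ORS(N,\rho N)\le10\cdot\ORS(n,\rho n/10)$.
\end{lemma}
\begin{proof}
Take $\lfloor2n/N\rfloor\ge n/N$ disjoint copies of an ORS sequence on $N$ vertices and unite the copies of each matching. This is an ORS sequence on at most $2n$ vertices with matchings of size at least $\rho n$. Split its vertices into five parts of size at most $n/2$. Each matching has at least a tenth of its edges inside one of the ten unions of two parts, and one union serves at least a tenth of the matchings. Restrict these matchings to that union.
\end{proof}

\section{The Intermediate Dynamic Problem}\label{sec:key}

The whole argument concerning ORS graphs takes place in the following problem.

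\begin{mdframed}
\begin{problem}\label{prob:key}
Let $\delta\in(0,1)$. An $N$-vertex \emph{bipartite} graph $G=(V,E)$ with given sides starts empty and receives an adaptive sequence of operations.

\textbf{Updates:} An edge is inserted or deleted.

\textbf{Queries:} Given $W\subseteq V$, return a matching of $G[W]$ of size at least $\mu(G[W])-\delta N$.
\end{problem}
\end{mdframed}

\begin{lemma}\label{lem:key}
Let $k\ge1$ be an integer and $r:=\delta N/(32k)$. Given an integer $R$ with $\ORS(N,r)\le R\le N^2/r$, Algorithm~\ref{alg:key} solves Problem~\ref{prob:key} with high probability, and its total time on the first $u$ updates and $q$ queries is
\[
 \Ot\big(N^{1/k}\cdot R^{1-1/k}\cdot(u+qN)\big).
\]
\end{lemma}

The algorithm partitions $E$ into \textbf{levels} $E_0,\dots,E_k$, all initially empty. Its parameters are a growth rate, capacities, and degree bounds:
\[
 B:=\big\lceil(N/R)^{1/k}\big\rceil,\qquad m_i:=2kRN\cdot B^{i}\quad(0\le i\le k),\qquad b_i:=B^{i-1}\quad(1\le i\le k).
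\]

\begin{mdframed}
\begin{algorithm}\label{alg:key}\leavevmode

\smallskip\noindent
$\Add(F)$: Put the edges of $F$ in $E_0$. Then, for $i=1,\dots,k$: if $|E_{i-1}|>m_{i-1}$, move all of $E_{i-1}$ to $E_i$. We call this a \textbf{spill} into $E_i$.

\smallskip\noindent
\emph{Update:} To insert $e$, call $\Add(\{e\})$. To delete $e$, remove it from its level.

\smallskip\noindent
\emph{Query $W$:} Repeat the following \textbf{round}.
\begin{enumerate}
\item By Fact~\ref{fact:hk}, find a matching $M$ and a vertex cover $C$ of $E_0[W]$ with $|C|\le|M|+2kr$. Set $U:=W\setminus C$.
\item Run Proposition~\ref{prop:estimate} on $(V,E[U])$ with $\beta N=kr$. If $\tmu<14kr$, return $M$.
\item For $i=1,\dots,k$, greedily find a maximal matching $M_i$ of $E_i[U]$.
 \begin{enumerate}
 \item If $|M_i|<7r$, remove $V(M_i)$ from $U$ and go on to the next $i$.
 \item Otherwise we have a \textbf{hit} at level $i$. Greedily find a maximal set $Q\subseteq E_i[U]$ in which all degrees are at most $b_i$. Remove $Q$ from $E_i$, call $\Add(Q)$, and start a new round.
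 \end{enumerate}
\end{enumerate}
\end{algorithm}
\end{mdframed}

Since $m_k\ge N^2$, we have $|E_i|\le m_i$ for every $i$ after each call to $\Add$. Also, as $C$ covers $E_0[W]$ and each $V(M_j)$ covers $E_j[U]$,
\begin{equation}\label{eq:indep}
 \text{when Step 3 reaches level $i$, the set $U$ spans no edge of $E_0\cup\dots\cup E_{i-1}$.}
\end{equation}

We first check correctness, which does not depend on the choice of $R$.

\begin{claim}\label{clm:correct}
If the estimate in Step 2 is correct, the round either returns a valid answer or ends in a hit.
\end{claim}
\begin{proof}
If the round returns, then $\mu(G[U])\le2(\tmu+kr)<30kr$, so
\[
 \mu(G[W])\le|C|+\mu(G[U])<|M|+32kr=|M|+\delta N.
\]
Otherwise $\mu(G[U])\ge14kr$ at the start of Step 3. If there were no hit, $V(M_1)\cup\dots\cup V(M_k)$ would be a vertex cover of this graph with fewer than $14kr$ vertices, which is impossible.
\end{proof}

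If a wrong estimate leads to a round with no hit, the algorithm simply returns $M$.

It remains to count hits. Stop the execution at an arbitrary moment. For $i\ge1$, an \textbf{epoch} of level $i$ runs from a spill into $E_i$ until just before the next such spill, or until the stopping moment. During an epoch, $E_i$ gains no edges, and an edge of $E_0\cup\dots\cup E_{i-1}$ stays in this union unless it is deleted. The next claim is the heart of the proof.

\begin{claim}\label{clm:epoch}
An epoch of level $i$ that contains $d$ deletions has at most $2R+d/(b_ir)$ hits at level $i$.
\end{claim}
\begin{proof}
Write $b=b_i$. Each hit comes with its own $U$, $M_i$, and $Q$. We sort the hits into three types.

\emph{Type 1: $|Q|<3br$.} Fewer than $6r$ vertices have degree $b$ in $Q$. As $|M_i|\ge7r$, the edges of $M_i$ that avoid these vertices form a matching $P$ of size at least $r$. By maximality of $Q$, every edge of $E_i$ with both endpoints in $V(P)$ lies in $Q$, and so leaves $E_i$ for the rest of the epoch. The matchings $P$ of later Type 1 hits are taken from $E_i$, so they contain no such edge. Hence these matchings form an ORS sequence in chronological order, and there are at most $R$ hits of this type.

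\emph{Type 2: $|Q|\ge3br$, and fewer than $br$ edges of $Q$ are deleted in the rest of the epoch.} At least $2br$ edges of $Q$ survive. Their degrees are at most $b$, so a maximal matching $P$ among them has size at least $r$. For the rest of the epoch, $P\subseteq E_0\cup\dots\cup E_{i-1}$. By~\eqref{eq:indep}, the set $U$ of a later Type 2 hit spans no edge of $P$, and that set contains all vertices of the later hit's matching. Hence these matchings form an ORS sequence in reverse chronological order, and there are at most $R$ hits of this type.

\emph{Type 3: all other hits.} Here at least $br$ edges of $Q$ are deleted in the rest of the epoch. The sets $Q$ of different hits are disjoint, because $E_i$ gains no edges. So there are at most $d/(br)$ hits of this type.
\end{proof}

Hits can cause spills, and spills start new epochs. The capacities were chosen so that this feedback dies out. Up to the stopping moment, let $u$ be the number of updates, $h_i$ the number of hits at level $i$, and $A$ the total size of all sets passed to $\Add$.

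\begin{claim}\label{clm:count}
We have $A\le2kNu/r$, and $h_i\le3u/(b_ir)$ for every $i\in\{1,\dots,k\}$.
\end{claim}
\begin{proof}
A spill into $E_i$ moves more than $m_{i-1}$ edges, and an added edge spills into $E_i$ at most once before it is added again. So level $i$ has at most $A/m_{i-1}=A/(2kRNb_i)$ epochs, and it is empty before the first one. Summing Claim~\ref{clm:epoch} over these epochs gives
\begin{equation}\label{eq:hits}
 h_ib_i\le\frac{A}{kN}+\frac ur.
\end{equation}
An update adds at most one edge, and a hit at level $i$ adds at most $b_iN/2$. Therefore
\[
 A\le u+\frac N2\sum_{i=1}^kh_ib_i\le u+\frac A2+\frac{kNu}{2r}.
\]
Thus $A\le2u+kNu/r\le2kNu/r$. Substituting this in~\eqref{eq:hits} bounds $h_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Claim~\ref{clm:count} holds at every moment, whatever the estimates are. So every query terminates, and there are at most $q+\sum_ih_i$ rounds. Each estimate uses fresh randomness, so with high probability all of them are correct, and Claim~\ref{clm:correct} applies to every round.

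Updates and calls to $\Add$ take $\Ot(u+kA)=\Ot(u)$ time in total, as $N/r=32k/\delta$. The last round of a query stops at Step 2 and takes $\Ot(m_0)=\Ot(RN)$ time. Apart from its call to $\Add$, a round with a hit at level $i$ takes $\Ot(m_i)$ time, and
\[
 h_im_i\le\frac{3u}{B^{i-1}r}\cdot2kRNB^i=\Ot(RBu).
\]
The total time is thus $\Ot(RB\cdot(u+qN))$. Finally, $RB\le R+N^{1/k}R^{1-1/k}=\Ot(N^{1/k}R^{1-1/k})$, because $R\le N^2/r=\Ot(N)$.
\end{proof}

\section{The Fully Dynamic Matching Algorithm}

We now state Result~\ref{res:main} precisely and derive it from Lemma~\ref{lem:key}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $\lambda=2^{-O(1/\eps^2)}$ such that the following holds for every integer $k\ge1$. A $(1-\eps)$-approximate maximum matching of an initially empty, fully dynamic $n$-vertex graph can be maintained in amortized update time
\[
 n^{1/k}\cdot\ORS(n,\lambda n/k)^{1-1/k}\cdot\poly(k\log(n)/\lambda),
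\]
with high probability against an adaptive adversary and without knowledge of $\ORS$. For bipartite graphs with given sides, one can take $\lambda=\Theta(\eps^2)$.
\end{theorem}

\begin{proof}
We may assume $k,1/\lambda\le n$, as otherwise there is time to compute a maximum matching after every update. For now we run Lemma~\ref{lem:key} with $R$ equal to the relevant value of $\ORS$; Section~\ref{sec:guess} removes this knowledge.

Let $\eta:=c\eps^2/2$. By Proposition~\ref{prop:sparsify}, it suffices to maintain a matching of size at least $\mu(G)-2\eta N$ in a graph $G=(V,E)$ with $N\le n$ vertices. As in~\cite{GP13}, we do so lazily. Every $\lceil\eta N\rceil$ updates, we compute a matching $M$ with $|M|\ge\mu(G)-\eta N$. In between, we only drop deleted edges from $M$. An update increases $\mu(G)-|M|$ by at most one, so this is enough.

\paragraph{Bipartite graphs.} Run Lemma~\ref{lem:key} on $G$ with $\delta:=\eta$, and obtain $M$ from the single query $W=V$.

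\paragraph{General graphs.} We use the random bipartition idea of~\cite{LPP15} (see also~\cite{McG05}). Let
\[
 \theta:=\tfrac14\,\eta\,2^{-2/\eta},\qquad\delta:=\theta/4.
\]
Run Lemma~\ref{lem:key} on the bipartite double cover of $G$. It has vertex set $V\times\{0,1\}$, and edges $(x,0)(y,1)$ and $(y,0)(x,1)$ for each $xy\in E$. For $\sigma:V\to\{0,1\}$, let $G_\sigma$ consist of the edges $xy\in E$ with $\sigma(x)\ne\sigma(y)$. The set $\{(v,\sigma(v)):v\in V\}$ induces a copy of $G_\sigma$ in the double cover. So one query finds a matching of $G_\sigma$ of size at least $\mu(G_\sigma)-\theta N/2$.

Starting from $M=\emptyset$, perform $O(\theta^{-2}\log n)$ \emph{trials}. In each trial, choose $\sigma$ uniformly subject to $M\subseteq G_\sigma$, using one fair coin per edge of $M$ and one per free vertex. Query $G_\sigma$, and replace $M$ by the answer if the answer is larger.

Suppose $\mu(G)-|M|\ge\eta N$ before a trial. Then $M$ has at least $\eta N$ vertex-disjoint augmenting paths, and at least $\eta N/2$ of them have at most $2/\eta$ vertices. Such a path involves at most $2/\eta$ coins, and some outcome of these coins puts the whole path in $G_\sigma$. Hence the number $Z$ of these paths contained in $G_\sigma$ has expectation at least $(\eta N/2)\,2^{-2/\eta}=2\theta N$. Since $Z\le N$, we get $\Pr[Z\ge\theta N]\ge\theta$. As $\mu(G_\sigma)\ge|M|+Z$, the trial then increases $|M|$ by at least $\theta N/2$.

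Split the trials into $\lfloor1/\theta\rfloor+1$ blocks of $O(\theta^{-1}\log n)$ trials. With high probability, each block either contains such an increase or ends with $\mu(G)-|M|<\eta N$. There can be at most $1/\theta$ such increases, since $|M|\le N/2$. So the final $M$ is as required. The coins are fresh and $G$ does not change during the trials, so an adaptive adversary does not affect this argument.

\paragraph{Update time.} In both cases, Lemma~\ref{lem:key} runs on $N'\le2n$ vertices. Over $u$ updates to $G$, it receives at most $2u$ updates and $q=\Ot(u/N)$ queries, each prepared in $O(N)$ time. Lemma~\ref{lem:scale} gives
\[
 R=\ORS\Big(N',\frac{\delta N'}{32k}\Big)\le10\cdot\ORS\Big(n,\frac{\delta n}{320k}\Big).
\]
With $\lambda:=\delta/320$, the amortized update time is therefore $\Ot\big(n^{1/k}\cdot\ORS(n,\lambda n/k)^{1-1/k}\big)$.

For update sequences of superpolynomial length we proceed as in~\cite{AKK25}: every $n^2$ updates, restart the whole algorithm and reinsert the current edges. This at most doubles the number of updates, and the guarantees hold with high probability between any two consecutive restarts.
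\end{proof}

\subsection{Running Without Knowledge of ORS}\label{sec:guess}

Only Algorithm~\ref{alg:key} uses the value $R^*:=\ORS(N,r)$, and by Claim~\ref{clm:correct} its answers are valid for any $R\ge1$. So we can guess $R$ by repeated increase, as~\cite{AKK25} also do.

Start with $R=1$. As soon as the current run exceeds the time bound of Lemma~\ref{lem:key} for its value of $R$ and the operations it has received, abandon it. Double $R$, insert the current edges into a new run, and resume with the pending operation.

With high probability, a run with $R\ge R^*$ is never abandoned. Hence $R<2R^*\le N^2/r$ throughout, and there are $O(\log n)$ runs. If $u$ updates and $q$ queries have arrived overall, then each run has received at most $u$ updates and $q$ queries, because its initial edges were inserted by earlier updates. The total time is thus $\Ot\big(N^{1/k}(R^*)^{1-1/k}(u+qN)\big)$, the same bound as when $R^*$ is known. This completes the proof of Theorem~\ref{thm:main}.

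\end{document}
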